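\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\real}{Re}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}
\title[Approximate strong subadditivity]{Approximate strong subadditivity via
Schatten interpolation\\[0.5ex]
{\normalfont(with application to Haar bases and quantum memory)}}
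\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong subadditivity for two matrix subalgebras that only
approximately form a commuting square. We prove that it holds with no additive
error and with a constant tending to one, provided the $L_1\to L_\infty$ overlap
$K$ and the $L_2$ overlap $\lambda$ satisfy $\lambda\to0$ and
$\log K=o(\log(1/\lambda))$. The loss is optimal up to an iterated logarithm.
The proof rests on an interpolation inequality for fractional powers of a
state. As a consequence, the relative-entropy uncertainty coefficient of $L$
Haar-random bases with unrestricted quantum memory is $(1-o(1))L/2$, uniformly
in $L$. This supplies a lower bound that was recently left open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Mc_1,\Mc_2$ and $\Nc\subseteq\Mc_1\cap\Mc_2$ be unital $*$-subalgebras of
the $n\times n$ complex matrices, with trace-preserving conditional
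expectations $E_1,E_2$ and $E_0$. Write
$D(\rho\|\sigma):=\tr\rho(\log\rho-\log\sigma)$. To a state $\rho$ we attach
the \emph{informations}
\begin{equation}\label{eq:informations}
  I_0:=D(\rho\|E_0\rho),\qquad I_j:=D(E_j\rho\|E_0\rho)\quad(j=1,2).
\end{equation}
When $E_1E_2=E_0$, the algebras form a commuting square and $I_1+I_2\le I_0$.
This is strong subadditivity \citep{LR73,Petz91}. We measure the failure of the
commuting square condition by two numbers $K\ge1$ and $\lambda>0$ such that
\begin{equation}\label{eq:overlaps}
  E_1E_2(X)\preceq K\,E_0(X)\quad\text{for all }X\succeq0,
  \qquad
  \|E_1E_2-E_0\|_{2\to2}\le\lambda .
\end{equation}

Multiplicative versions of strong subadditivity are known as quasi-factorization
or approximate tensorization. For commutative algebras they go back to
\citet{Cesi01} and \citet{DPP02}. \citet{BCR22} obtained a matrix version with
an additive error, and \citet{GR22} and \citet{LaR22} removed that error; see
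also \citet{GJLL25}. The constants in the latter works approach one when
$E_1E_2$ is close to $E_0$ in the completely positive order, or when $\lambda$
is small compared with the reciprocal of the index of $\Nc$. Our first result
needs neither condition. It allows $K\to\infty$, and the dimension and the
index do not appear.

\begin{theorem}[Approximate strong subadditivity]\label{thm:main}
Assume \eqref{eq:overlaps} with $\lambda\le1/e$, and put
\begin{equation}\label{eq:delta}
  \ell:=\log\frac K\lambda,\qquad \delta:=\frac{\log(10eK\ell)}{2\ell}.
\end{equation}
Then every state $\rho$ satisfies
\begin{equation}\label{eq:main}
  (1-\delta)(I_1+I_2)\le I_0,
\end{equation}
and hence
\begin{equation}\label{eq:factorization}
  D(\rho\|E_1\rho)+D(\rho\|E_2\rho)\ge(1-2\delta)\,D(\rho\|E_0\rho).
\end{equation}
\end{theorem}

No loss smaller than $(\log K)/(2\ell)$ is possible in \eqref{eq:main}
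(Example~\ref{ex:sharp}). The two hypotheses enter the proof through the
following estimates, in which $\|\cdot\|_p$ is the Schatten norm and
$\|\cdot\|_S$ is the Kubo--Mori norm at $S$ (Section~\ref{sec:notation}).

\begin{theorem}[Interpolation inequality]\label{thm:interpolation}
Assume \eqref{eq:overlaps}. Let $0<\gamma<1$, let $\tau\succ0$ be a state, and
set $\sigma:=E_0\tau$, $\eta:=K^\gamma\lambda^{1-\gamma}$, and
$V:=(E_1E_2-E_0)\bigl(\tau^{(1+\gamma)/2}\bigr)$. Then
\begin{align}
  \bigl\|\sigma^{-\gamma/2}V\sigma^{-\gamma/2}\bigr\|_{2/(1-\gamma)}
    &\le2\eta\,D(\tau\|\sigma)^{(1-\gamma)/2},\label{eq:schatten-bound}\\
  \|V\|_{\sigma^\gamma}&\le2\eta\,D(\tau\|\sigma)^{1/2}.\label{eq:km-bound}
\end{align}
\end{theorem}

Combining an $L_1\to L_\infty$ bound with a spectral gap by interpolation is a
classical route to hypercontractivity; see \citet{DSC96}. In our setting the
error must also be proportional to the relative entropy, however small that is,
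and uniform in the spectrum of $\sigma$. For this we use both
\eqref{eq:schatten-bound} and \eqref{eq:km-bound}.

\medskip\noindent\emph{\textbf{Haar bases with quantum memory.}}
Fix $L$ orthonormal bases of $A=\mathbb C^N$, and let $\Pc_j$ dephase $A$ in
the $j$th basis. Their \emph{uncertainty coefficient} $\kappa$ is the largest
number such that
\begin{equation}\label{eq:kappa}
  \sum_{j=1}^LD\bigl(\rho_{AB}\,\big\|\,(\Pc_j\otimes\mathrm{id})\rho_{AB}\bigr)
  \ \ge\ \kappa\,D\bigl(\rho_{AB}\,\big\|\,\tfrac1NI\otimes\rho_B\bigr)
\end{equation}
for every finite-dimensional memory $B$ and every state $\rho_{AB}$.

Without memory, entropic uncertainty for Haar-random bases was studied by
\citet{ALPZ16}. The preprint \citet{Haar26} treats the multiplicative
inequality \eqref{eq:kappa}, whose memoryless coefficient is asymptotic to
$L-1$. Section~8 of that paper considers quantum memory. It discusses classical
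registers and pure bipartite inputs, shows that $L-1-o(1)$ is impossible for
$L\ge3$, and leaves open the matching lower bound for general mixed inputs. We
prove that bound.

\begin{theorem}[Uncertainty coefficient of Haar bases]\label{thm:haar}
There are absolute constants $C$ and $N_0$ with the following property. For all
$N\ge N_0$ and $L\ge2$, independent Haar-random bases of $\mathbb C^N$ satisfy
\begin{equation}\label{eq:haar}
  \frac L2\left(1-C\,\frac{\log\log N}{\log N}\right)\ \le\ \kappa\ \le\ \frac L2
\end{equation}
with probability at least $1-9N^{-1/4}$.
\end{theorem}

For mutually unbiased bases, $\kappa=L/2$ follows from the uncertainty relation
of \citet{BCCRR10}. For Haar bases that relation has an additive error of order
$\log\log N$, so it gives no information when the right side of
\eqref{eq:kappa} is small. This includes states in which $B$ learns a great deal
about $A$ with a small amplitude. Theorem~\ref{thm:haar} covers all such states,
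and a version of it holds for unitary designs (Corollary~\ref{cor:designs}).

\subsection{Notation and standard facts}\label{sec:notation}

Logarithms are natural, and we set $T:=E_1E_2-E_0$. Each $E_j$ is unital and
completely positive. It is also the Hilbert--Schmidt projection onto its range
and a bimodule map over that range. In particular $E_0E_j=E_jE_0=E_0$, so $T$
vanishes on $\Nc$ and $E_0T=0$. Taking adjoints shows that \eqref{eq:overlaps}
is symmetric in $\Mc_1$ and $\Mc_2$. Since $\log E_j\rho$ lies in the range of
$E_j$,
\begin{equation}\label{eq:chain}
  D(\rho\|E_j\rho)=I_0-I_j,\qquad\text{and so}\qquad 0\le I_j\le I_0 .
\end{equation}

Let $L_S$ and $R_S$ denote left and right multiplication by $S\succ0$. The
\emph{Kubo--Mori inner product} is $\ip ZW_S:=\tr Z^*\Jc_S(W)$, where
\begin{equation}\label{eq:km}
  \Jc_S(W):=\int_0^\infty(S+s)^{-1}W(S+s)^{-1}\,ds
  =\int_0^1\bigl(uL_S+(1-u)R_S\bigr)^{-1}(W)\,du .
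\end{equation}
In an eigenbasis of $S$, the map $\Jc_S$ multiplies the entry at the eigenvalues
$(x,y)$ by $(\log x-\log y)/(x-y)$. The first formula shows that $\Jc_S$
preserves positivity. The second shows that $\|Z\|_S^2:=\ip ZZ_S$ is
nonincreasing and homogeneous of degree $-1$ in $S$.

We use the following results.
\begin{enumerate}
\item[(F1)] The map $(S,Z)\mapsto\|Z\|_S^2$ is jointly convex
  \citep[Theorem~3]{Lieb73}.
\item[(F2)] For $X,G,S\succ0$ one has
  $\tr\exp(\log X+\log G-\log S)\le\ip XG_S$ \citep[Theorem~7]{Lieb73}.
\item[(F3)] If $0<\gamma<1$, $A\succeq0$, and $C$ is a contraction, then
  $CA^\gamma C^*\preceq(CAC^*)^\gamma$ \citep{Hansen80}. Likewise
  $E_0(A^\gamma)\preceq(E_0A)^\gamma$ \citep{Bhatia07}.
\item[(F4)] If $0<\gamma<1$ and $A,B\succeq0$, then
  $\|A^\gamma-B^\gamma\|_{2/\gamma}\le\|A-B\|_2^\gamma$ \citep{Ando88}.
\item[(F5)] Let $F$ be a bounded continuous matrix function on
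  $0\le\real z\le1$ that is analytic in the interior. If $\|F(is)\|_2\le a$ and
  $\|F(1+is)\|_\infty\le b$ for all real $s$, then
  $\|F(\gamma)\|_{2/(1-\gamma)}\le a^{1-\gamma}b^\gamma$ for $0<\gamma<1$
  \citep{BL76,Simon05}.
\end{enumerate}
Finally, any two states satisfy
\begin{equation}\label{eq:hellinger}
  \|\alpha^{1/2}-\sigma^{1/2}\|_2^2
  \le-2\log\tr\alpha^{1/2}\sigma^{1/2}\le D(\alpha\|\sigma).
\end{equation}
The first step is $1-x\le-\log x$, and the second is Jensen's inequality in the
two eigenbases.

\section{The interpolation inequality}\label{sec:interpolation}

Throughout this section and the next, $0<\gamma<1$ and $\theta:=(1+\gamma)/2$.
We begin by bounding the length of a path from $\sigma^\theta$ to
$\alpha^\theta$. The Taylor formula used for this also underlies the comparisons
of \citet{GR22}.

\begin{lemma}[Length of the power path]\label{lem:length}
Let $\alpha,\sigma\succ0$ be states, and put $\alpha_t:=(1-t)\sigma+t\alpha$.
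Then
\begin{equation}\label{eq:length}
  \int_0^1\Bigl\|\frac{d}{dt}\alpha_t^\theta\Bigr\|_{\alpha_t^\gamma}dt
  \le2\,D(\alpha\|\sigma)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Set $Z:=\alpha-\sigma$ and $\phi(t):=\|Z\|_{\alpha_t}^2$. In an eigenbasis of
$\alpha_t$, the derivative of $\alpha_t^\theta$ is obtained by multiplying the
entries of $Z$ by $(x^\theta-y^\theta)/(x-y)$. Because $2\theta-2=\gamma-1$, the
Cauchy--Schwarz inequality gives
\[
  (x^\theta-y^\theta)^2=\theta^2\Bigl(\int_y^xs^{\theta-1}ds\Bigr)^2
  \le\frac{\theta^2}{\gamma}(x-y)(x^\gamma-y^\gamma).
\]
Therefore
\[
  \Bigl(\frac{x^\theta-y^\theta}{x-y}\Bigr)^2\,
  \frac{\log x^\gamma-\log y^\gamma}{x^\gamma-y^\gamma}
  \le\frac{\log x-\log y}{x-y},
\]
with the limiting values at $x=y$. So the integrand in \eqref{eq:length} is at
most $\phi(t)^{1/2}$.

The function $t\mapsto D(\alpha_t\|\sigma)$ vanishes to second order at $0$, and
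its second derivative is $\phi$. Hence
$D(\alpha\|\sigma)=\int_0^1\psi(t)^2dt$, where $\psi(t)^2:=(1-t)\phi(t)$. Now
$\psi(t)$ is the Kubo--Mori norm of $Z$ at $\sigma+\frac t{1-t}\alpha$, so
$\psi$ is nonincreasing, while $(1-t)^{-1/2}$ is increasing. Chebyshev's
integral inequality and then Cauchy--Schwarz yield
\[
  \int_0^1\phi^{1/2}dt=\int_0^1\frac{\psi(t)}{\sqrt{1-t}}\,dt
  \le2\int_0^1\psi(t)\,dt\le2\,D(\alpha\|\sigma)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:interpolation}}]
\emph{\textbf{(i) The Schatten bound.}} On the strip $0\le\real z\le1$, define
the bounded analytic function
\[
  F(z):=\frac1{1+z}\,\sigma^{-z/2}\,T\bigl(\tau^{(1+z)/2}\bigr)\,\sigma^{-z/2}.
\]

Let $z=is$. The outer factors are unitary, and $T$ annihilates
$\sigma^{(1+z)/2}\in\Nc$. The scalar function $x\mapsto x^{1+is}$ has Lipschitz
constant $|1+is|$ on $(0,\infty)$. Expanding in the two eigenbases shows that
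the same constant holds for matrices in the Hilbert--Schmidt norm. With
\eqref{eq:hellinger}, this gives
\begin{equation}\label{eq:left-boundary}
  \|F(is)\|_2
  \le\frac{\lambda}{|1+is|}\bigl\|\tau^{(1+is)/2}-\sigma^{(1+is)/2}\bigr\|_2
  \le\lambda\,D(\tau\|\sigma)^{1/2}.
\end{equation}

Let $z=1+is$, and put $W:=\tau^{1+is/2}$. The block matrix
$\left[\begin{smallmatrix}\tau&W\\W^*&\tau\end{smallmatrix}\right]$ is positive
semidefinite. Apply $E_1E_2$ to each block and use
$E_1E_2(\tau)\preceq K\sigma$ to obtain
\[
  \begin{bmatrix}K\sigma&E_1E_2(W)\\E_1E_2(W)^*&K\sigma\end{bmatrix}\succeq0 .
\]
Thus $\|\sigma^{-1/2}E_1E_2(W)\sigma^{-1/2}\|_\infty\le K$. The same argument
gives $\|\sigma^{-1/2}E_0(W)\sigma^{-1/2}\|_\infty\le1$, and so
\begin{equation}\label{eq:right-boundary}
  \|F(1+is)\|_\infty\le\frac{K+1}{2}\le K .
\end{equation}
Apply (F5) to \eqref{eq:left-boundary} and \eqref{eq:right-boundary}. Since
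$\sigma^{-\gamma/2}V\sigma^{-\gamma/2}=(1+\gamma)F(\gamma)$, this proves
\eqref{eq:schatten-bound}.

\smallskip
\emph{\textbf{(ii) The Kubo--Mori bound.}} Let $\alpha\succ0$ be any state with
$E_0\alpha=\sigma$. Given a matrix $H$, put $H_0:=H-E_0H$ and
$Y:=T^*(H)=E_2E_1(H_0)$. The Kadison--Schwarz inequality gives
$YY^*\preceq E_2E_1(H_0H_0^*)$, and therefore
\[
  \tr\alpha YY^*\le\tr E_1E_2(\alpha)H_0H_0^*
  \le K\tr\sigma H_0H_0^*\le K\tr\sigma HH^* .
\]
The last step holds because $L_\sigma$ commutes with the orthogonal projection
$E_0$. As an inequality between operators on Hilbert--Schmidt space, this says
$TL_\alpha T^*\preceq KL_\sigma$.

Apply (F3) to the contraction $T/\lambda$, and use operator monotonicity of
$x^\gamma$:
\[
  TL_{\alpha^\gamma}T^*
  \preceq\lambda^2\bigl(K\lambda^{-2}L_\sigma\bigr)^\gamma
  =K^\gamma\lambda^{2-2\gamma}L_{\sigma^\gamma}
  \preceq\eta^2L_{\sigma^\gamma}.
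\]
The same holds for right multiplication. Writing $M_S:=uL_S+(1-u)R_S$ for
$u\in[0,1]$, we get $TM_{\alpha^\gamma}T^*\preceq\eta^2M_{\sigma^\gamma}$. This
is equivalent to $T^*M_{\sigma^\gamma}^{-1}T\preceq\eta^2M_{\alpha^\gamma}^{-1}$,
since both inequalities say that
$M_{\sigma^\gamma}^{-1/2}TM_{\alpha^\gamma}^{1/2}$ has norm at most $\eta$.
Integrating over $u$ as in \eqref{eq:km} gives
\begin{equation}\label{eq:km-contraction}
  \|T(Z)\|_{\sigma^\gamma}\le\eta\,\|Z\|_{\alpha^\gamma}
  \qquad\text{for every }Z.
\end{equation}

Every $\tau_t:=(1-t)\sigma+t\tau$ satisfies $E_0\tau_t=\sigma$, and
\[
  V=T(\tau^\theta-\sigma^\theta)=\int_0^1T\Bigl(\frac d{dt}\tau_t^\theta\Bigr)dt .
\]
Use \eqref{eq:km-contraction} with $\alpha=\tau_t$ under the integral.
Lemma~\ref{lem:length} then gives \eqref{eq:km-bound}.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1.1}}
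\label{sec:proof-main}

Lieb's inequality reduces the theorem to a single Kubo--Mori pairing with the
matrix $V$. We estimate that pairing along the path of Lemma~\ref{lem:length}.

\subsection{Changing the base point}

Lemma~\ref{lem:length} measures each tangent vector at its own base point,
whereas the pairing is taken at $\sigma^\gamma$. The following form of the
Cauchy--Schwarz inequality relates the two.

\begin{lemma}[Two base points]\label{lem:two-base}
Let $S\succ0$ and $V=V^*$. There is a matrix $\Theta\succeq0$ such that
\begin{equation}\label{eq:two-base}
  \ip ZV_S^2\le\|Z\|_P^2\,\tr P\Theta
  \qquad\text{for all }P\succ0\text{ and }Z=Z^*.
\end{equation}
It satisfies $\tr S\Theta=\|V\|_S^2$ and
$\|\Theta\|_r\le2\|S^{-1/2}VS^{-1/2}\|_{2r}^2$ for every $r\ge1$.
\end{lemma}

\begin{proof}
Put $g_s:=(S+s)^{-1}$ and $\Theta:=2\int_0^\infty g_sVg_sVg_s\,ds$.
Differentiating \eqref{eq:km} gives
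\begin{equation}\label{eq:km-derivative}
  \frac d{d\varepsilon}\Big|_{\varepsilon=0}
  \|V+\varepsilon Z\|_{S+\varepsilon P}^2=2\ip ZV_S-\tr P\Theta .
\end{equation}
The function in (F1) is convex and homogeneous of degree one, hence
subadditive. So the derivative in \eqref{eq:km-derivative} is at most
$\|Z\|_P^2$. Replace $Z$ by $xZ$ with $x$ real and take the discriminant to
obtain \eqref{eq:two-base}. The choice $Z=0$, $P=S$ in
\eqref{eq:km-derivative} gives $\tr S\Theta=\|V\|_S^2$.

Set $\Psi:=S^{-1/2}VS^{-1/2}$. Since $g_s\preceq S^{-1}$,
\[
  \Theta\preceq2\int_0^\infty g_sS^{1/2}\,\Psi^2\,S^{1/2}g_s\,ds .
\]
The map $W\mapsto\int_0^\infty g_sS^{1/2}WS^{1/2}g_s\,ds$ is completely
positive, unital, and trace preserving. It therefore contracts every Schatten
norm, and $\|\Theta\|_r\le2\|\Psi^2\|_r$.
\end{proof}

\begin{prop}[Pairing estimate]\label{prop:pairing}
In the setting of Theorem~\ref{thm:interpolation}, let $\omega\succ0$ be a state
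with $D(\omega\|\sigma)\le D(\tau\|\sigma)$. Then
\begin{equation}\label{eq:pairing}
  \ip{\omega^\theta}{V}_{\sigma^\gamma}
  \le5\eta\,\bigl(D(\omega\|\sigma)+D(\tau\|\sigma)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Write $S:=\sigma^\gamma$, $a:=D(\omega\|\sigma)$, and $b:=D(\tau\|\sigma)$, and
let $\Theta$ be as in Lemma~\ref{lem:two-base}. By that lemma with
$r=1/(1-\gamma)$ and by Theorem~\ref{thm:interpolation},
\begin{equation}\label{eq:theta-bounds}
  \tr S\Theta\le4\eta^2b,\qquad
  \|\Theta\|_{1/(1-\gamma)}\le8\eta^2b^{1-\gamma}.
\end{equation}

Let $\omega_t:=(1-t)\sigma+t\omega$ and
$Y_t:=\omega_t^{\gamma/2}-\sigma^{\gamma/2}$. Then
$\omega_t^\gamma=(S^{1/2}+Y_t)^2\preceq2S+2Y_t^2$. By (F4),
\eqref{eq:hellinger}, and convexity of the relative entropy,
\[
  \|Y_t^2\|_{1/\gamma}=\|Y_t\|_{2/\gamma}^2
  \le\|\omega_t^{1/2}-\sigma^{1/2}\|_2^{2\gamma}\le a^\gamma .
\]
H\"older's inequality, \eqref{eq:theta-bounds}, and $a\le b$ now give
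\begin{equation}\label{eq:uniform-theta}
  \tr\omega_t^\gamma\Theta\le8\eta^2b+16\eta^2a^\gamma b^{1-\gamma}\le24\eta^2b .
\end{equation}

Since $\theta-\gamma=1-\theta$ and $E_0V=0$, we have
$\ip{\sigma^\theta}V_S=\tr\sigma^{1-\theta}V=0$. Apply \eqref{eq:two-base} with
$P=\omega_t^\gamma$, followed by \eqref{eq:uniform-theta} and
Lemma~\ref{lem:length}:
\[
  \ip{\omega^\theta}V_S
  =\int_0^1\Bigl\langle\frac d{dt}\omega_t^\theta,\,V\Bigr\rangle_Sdt
  \le\sqrt{24\,b}\;\eta\cdot2\sqrt a
  \le5\eta(a+b).\qedhere
\]
\end{proof}

\subsection{From the pairing to relative entropy}

The combination of the Gibbs variational principle with (F2) is the method of
\citet{FL13} and \citet{BCR22}. We apply it to fractional powers of $E_1\rho$
and $E_2\rho$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The quantities in \eqref{eq:informations} are differences of von Neumann
entropies, so by continuity we may assume $\rho\succ0$. By symmetry we may also
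assume $I_1\le I_2$. Put $\omega:=E_1\rho$, $\tau:=E_2\rho$,
$\sigma:=E_0\rho=E_0\tau$, and $S:=\sigma^\gamma$.

We have $I_1=\tr\rho(\log\omega-\log\sigma)$, and similarly for $I_2$. Using
$2\theta-1=\gamma$, the inequality $\tr\rho(H-\log\rho)\le\log\tr e^H$, and
(F2), we obtain
\begin{align}
  \theta(I_1+I_2)-I_0
  &=\tr\rho\bigl(\log\omega^\theta+\log\tau^\theta-\log S-\log\rho\bigr)\notag\\
  &\le\log\ip{\omega^\theta}{\tau^\theta}_S
  \le\ip{\omega^\theta}{\tau^\theta}_S-1 .\label{eq:lieb-step}
\end{align}
As $S\in\Nc$, the matrix $\Jc_S(\omega^\theta)$ is positive and lies in $\Mc_1$.
Also $\tau^\theta\in\Mc_2$. Inside the pairing we may therefore replace
$\tau^\theta$ by $E_1E_2(\tau^\theta)=E_0(\tau^\theta)+V$. By (F3) and H\"older's
inequality,
\[
  \ip{\omega^\theta}{E_0(\tau^\theta)}_S
  \le\ip{\omega^\theta}{\sigma^\theta}_S
  =\tr\omega^\theta\sigma^{1-\theta}\le1 .
\]
So the right side of \eqref{eq:lieb-step} is at most $\ip{\omega^\theta}V_S$,
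which Proposition~\ref{prop:pairing} bounds by $5\eta(I_1+I_2)$.

Set $\varepsilon:=1-\theta$, so that $\eta=Ke^{-2\varepsilon\ell}$. We have shown
that
\begin{equation}\label{eq:free-parameter}
  \bigl(1-\varepsilon-5Ke^{-2\varepsilon\ell}\bigr)(I_1+I_2)\le I_0
  \qquad\text{for }0<\varepsilon<\tfrac12 .
\end{equation}
For $\varepsilon\ge\frac12$ the same inequality follows from \eqref{eq:chain}.
Since $\ell\ge1$, the choice $\varepsilon=\log(10K\ell)/(2\ell)$ is positive,
and it gives \eqref{eq:main}. Finally, \eqref{eq:main} and \eqref{eq:chain}
imply $I_1+I_2\le(1+2\delta)I_0$, which is \eqref{eq:factorization}.
\end{proof}

Commutative algebras already show that the leading term of $\delta$ is correct.

\begin{example}[Sharpness of the loss]\label{ex:sharp}
Take rational numbers $K\ge2$ and $0<\lambda\le1/e$, and put
$p:=\lambda/(K-1+\lambda)$. Then $p\le\frac12$ and $Kp\le1$. For a suitable $n$
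there are diagonal projections $P,Q$ with $\tr P=\tr Q=pn$ and $\tr PQ=Kp^2n$.
Let $\Mc_1$ and $\Mc_2$ be the unital algebras generated by $P$ and by $Q$, and
let $\Nc=\mathbb CI$.

View $P$ and $Q$ as events. The ratios of their joint probabilities to the
products of the marginal probabilities are
\[
  K,\qquad\frac{1-Kp}{1-p},\qquad1+\frac{(K-1)p^2}{(1-p)^2},
\]
and all are at most $K$. Their correlation coefficient is
$(K-1)p/(1-p)=\lambda$. Thus \eqref{eq:overlaps} holds.

For $\rho=PQ/\tr PQ$ we find $I_1=I_2=\log(1/p)$ and $I_0=2\log(1/p)-\log K$.
Since $1/p\le K/\lambda$, any $\delta$ for which \eqref{eq:main} holds must
satisfy
\[
  \delta\ge\frac{\log K}{2\log(1/p)}\ge\frac{\log K}{2\ell}.
\]
The value in \eqref{eq:delta} exceeds this by $\log(10e\ell)/(2\ell)$.
\end{example}

\section{Uncertainty relations with quantum memory}\label{sec:haar}

\subsection{Two fixed bases}

Let $(e_i)$ and $(f_j)$ be orthonormal bases of $A=\mathbb C^N$, with transition
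matrix $U_{ij}:=\ip{e_i}{f_j}$. On $A\otimes B$, take
$E_1:=\Pc_1\otimes\mathrm{id}$, $E_2:=\Pc_2\otimes\mathrm{id}$, and
$E_0(W):=\frac1NI\otimes\tr_AW$. If $W_j$ is the $j$th diagonal block of $W$ in
the basis $(f_j)$, then
\[
  E_1E_2(W)=\sum_ie_ie_i^*\otimes\sum_j|U_{ij}|^2W_j,
  \qquad
  E_0(W)=\sum_ie_ie_i^*\otimes\frac1N\sum_jW_j .
\]
Hence, for every $B$, condition \eqref{eq:overlaps} holds whenever
\begin{equation}\label{eq:basis-overlaps}
  K\ge K(U):=N\max_{i,j}|U_{ij}|^2,
  \qquad
  \lambda\ge\lambda(U):=\Bigl\|\bigl[\,|U_{ij}|^2-\tfrac1N\bigr]_{i,j}\Bigr\|_\infty .
\end{equation}
Let $X$ and $Z$ be the outcomes of the two measurements, and write
$H(\cdot|B)$ for conditional von Neumann entropy.

\begin{corr}[Uncertainty relation with a vanishing error]\label{cor:two-bases}
Assume \eqref{eq:basis-overlaps} with $0<\lambda\le1/e$, and define $\delta$ by
\eqref{eq:delta}. Then every state $\rho_{AB}$ satisfies
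\begin{equation}\label{eq:two-bases}
  H(X|B)+H(Z|B)\ge\log N+H(A|B)-2\delta\bigl(\log N-|H(A|B)|\bigr).
\end{equation}
\end{corr}

\begin{proof}
Here $I_0=\log N-H(A|B)$, $I_1=\log N-H(X|B)$, and $I_2=\log N-H(Z|B)$. Put
\[
  \Delta_B:=I_1+I_2-I_0=\log N+H(A|B)-H(X|B)-H(Z|B).
\]
Theorem~\ref{thm:main} gives $\Delta_B\le2\delta(\log N-H(A|B))$.

Let $B'$ purify $\rho_{AB}$. Given either outcome, the state of $BB'$ is pure.
Therefore
\[
  H(X|B)-H(X|B')=H(Z|B)-H(Z|B')=H(A|B)=-H(A|B'),
\]
which implies $\Delta_{B'}=\Delta_B$. Applying Theorem~\ref{thm:main} to
$\rho_{AB'}$ gives $\Delta_B\le2\delta(\log N+H(A|B))$. The smaller of the two
bounds is \eqref{eq:two-bases}.
\end{proof}

The error in \eqref{eq:two-bases} vanishes both when $A$ is maximally mixed and
independent of $B$, and when $A$ is maximally entangled with $B$.

\subsection{Random bases}

Because $\lambda$ enters \eqref{eq:delta} only through a logarithm, a fourth
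moment estimate suffices.

\begin{lemma}[Overlaps of a Haar unitary]\label{lem:haar-overlaps}
Let $N\ge4$ and let $U$ be Haar distributed. Then $\Ex\,\lambda(U)^4\le8/N$.
With probability at least $1-9N^{-1/2}$, we have $K(U)\le4\log N$ and
$\lambda(U)\le N^{-1/8}$.
\end{lemma}

\begin{proof}
Let $M:=[\,|U_{ij}|^2-1/N]$ and $G:=MM^{\mathsf T}$, so that
$\lambda(U)^4\le\sum_{i,k}G_{ik}^2$. Let $u$ and $v$ be the first two rows of
$U$, and put $\Lambda:=\diag(|u_j|^2-1/N)$. Since $\tr\Lambda=0$,
\[
  s:=G_{11}=\tr\Lambda^2=\ip u{\Lambda u}=\sum_j|u_j|^4-\frac1N\in[0,1],
  \qquad G_{12}=\ip v{\Lambda v}.
\]
The moments $\Ex|u_j|^{2k}=\binom{N+k-1}{k}^{-1}$ give $\Ex s\le1/N$. Together
with Cauchy--Schwarz, they also give $\Ex s^2\le\Ex\sum_j|u_j|^6\le6/N^2$.

Given $u$, the vector $v$ is uniform on the unit sphere of $u^\perp$. Let $\Pi$
be the projection onto that subspace. Then $\tr\Pi\Lambda=-s$, and
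\[
  \Ex\bigl[G_{12}^2\,\big|\,u\bigr]
  =\frac{(\tr\Pi\Lambda)^2+\tr\bigl[(\Pi\Lambda\Pi)^2\bigr]}{N(N-1)}
  \le\frac{s^2+s}{N(N-1)}\le\frac{2s}{N(N-1)} .
\]
Summing over the entries of $G$ gives $\Ex\,\lambda(U)^4\le6/N+2/N$. By
Markov's inequality, $\lambda(U)>N^{-1/8}$ has probability at most $8N^{-1/2}$.

For $0\le x\le1$, the event $|U_{ij}|^2>x$ has probability $(1-x)^{N-1}$. A
union bound shows that $K(U)>4\log N$ has probability at most
$N^{2-4(N-1)/N}\le1/N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:haar}}]
Denote the $j$th term on the left of \eqref{eq:kappa} by $D_j$, and the relative
entropy on the right by $D_0$. For a maximally entangled state, $D_j=\log N$ and
$D_0=2\log N$. So $\kappa\le L/2$ for every choice of bases.

For the lower bound, take $K=4\log N$ and $\lambda=N^{-1/8}$. For large $N$ we
have $\lambda\le1/e$ and $\frac18\log N\le\ell\le\log N$. Consequently
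\[
  \delta\le\frac{4\log(40e\log^2N)}{\log N},
\]
and we choose $N_0$ so that this is also less than $\frac12$.

Consider the $L$ pairs $(j,j+1)$, with indices taken modulo $L$. Call a pair
\emph{good} if its transition matrix satisfies \eqref{eq:basis-overlaps}. Each
transition matrix is Haar distributed. By Lemma~\ref{lem:haar-overlaps}, the
expected fraction of pairs that are not good is at most $9N^{-1/2}$. By Markov's
inequality, that fraction is at most $N^{-1/4}$ with probability at least
$1-9N^{-1/4}$.

This event depends only on the bases. On it, apply \eqref{eq:factorization} to
the good pairs and $D_j\ge0$ to the others. For every $B$ and every $\rho_{AB}$,
\[
  2\sum_{j=1}^LD_j=\sum_{j\bmod L}(D_j+D_{j+1})
  \ge L\bigl(1-N^{-1/4}\bigr)(1-2\delta)\,D_0 .
\]
This proves \eqref{eq:haar}.
\end{proof}

\begin{corr}[Unitary designs]\label{cor:designs}
Let $N\ge N_0$, $L\ge2$, and $4\le t\le\log N$, and draw the $L$ bases
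independently from an exact unitary $t$-design. With probability at least
$1-9N^{-1/4}$,
\[
  \kappa\ge\frac L2\left(1-\frac{24}t-C'\,\frac{\log\log N}{\log N}\right),
\]
where $C'$ is an absolute constant.
\end{corr}

\begin{proof}
Each transition matrix is again drawn from a $t$-design. The sum
$\sum_{i,k}G_{ik}^2$ has degree at most four in each of $U$ and $\overline U$,
so the bound on $\lambda(U)$ in Lemma~\ref{lem:haar-overlaps} is unchanged.
Since $\Ex|U_{ij}|^{2t}\le t^tN^{-t}$, the event $K(U)>tN^{3/t}$ has probability
at most $1/N$. With $K=tN^{3/t}$ and $\lambda=N^{-1/8}$, formula
\eqref{eq:delta} gives $\delta\le12/t+O(\log\log N/\log N)$. The claim is
trivial if $\delta\ge\frac12$. Otherwise, the proof of Theorem~\ref{thm:haar}
applies.
\end{proof}

\begin{rmk}[The lower-order term]\label{rem:lower-order}
For $L=2$, some correction in \eqref{eq:haar} is necessary. Take $B$ trivial and
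$\rho=e_1e_1^*$. Then $D_1=0$, $D_0=\log N$, and $D_2$ is the Shannon entropy of
$(|U_{1j}|^2)_j$. This vector is distributed as $N$ independent standard
exponential variables $\xi_j$ divided by their sum. By the law of large numbers,
$\log N-D_2$ tends in probability to $\Ex\,\xi\log\xi>0.42$. So
$\kappa\le1-0.42/\log N$ with probability tending to one, and the correction in
\eqref{eq:haar} is optimal up to the factor $\log\log N$. We do not determine
whether that factor is needed, nor whether $\kappa$ equals $L/2$ exactly with
high probability when $L\ge3$.
\end{rmk}

\section*{AI usage}
The proofs and the text were produced by an AI system. They have not been
refereed or formally verified.

\end{document}
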